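# A Nakai–Moishezon criterion for Monge–Ampère type equations with convex coefficient forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Datar and Pingali characterised the solvability of generalised Monge–Ampère equations on projective manifolds by intersection numbers. We extend the criterion to equations $[\Phi\wedge e^{\theta}]_n=0$ on compact Kähler manifolds, where $\Phi=1+\Phi_1+\dots+\Phi_n$ is a closed form subject to pointwise convexity. The $\Phi_k$ need not have a sign and need not be powers of one Kähler form. If the equation is elliptic on some open set, the numerical condition is equivalent to the cone condition and yields a bounded solution. For an open dense set of convex $\Phi$, it is equivalent to smooth solvability. Applications include $Z$-critical equations in every dimension and a reduction of the criterion to finitely many subvarieties.

## 1. Introduction

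Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n\ge2$, and let $\alpha\in H^{1,1}(X,\mathbb R)$. Let $\Phi=1+\Phi_1+\dots+\Phi_n$, where $\Phi_k$ is a smooth closed real $(k,k)$-form. A *subvariety* is an irreducible closed analytic subset of positive dimension. For a real $(1,1)$-form $A$ and a subvariety $V$, put
$$P_p(A)=[\Phi\wedge e^A]_p=\sum_{k=0}^p\Phi_k\wedge\frac{A^{p-k}}{(p-k)!},\qquad I_V(\alpha)=\int_V\Phi\wedge e^\alpha .$$
We study the equation
$$P_n(\theta)=0,\qquad\theta\in\alpha.\tag{1.1}$$
A $(p,p)$-form is $>0$ (or $\ge0$) if its restriction to every complex $p$-plane is. At each point define
$$\Gamma_q=\Gamma_q(\Phi)=\{A:\ P_p(A)>0\text{ for }1\le p\le q\},\qquad\Gamma=\Gamma_n .$$
The *cone condition* is $\theta\in\Gamma_{n-1}$ at every point.

### Previous results

Datar and Pingali [DaP] treated
$$\theta^n=\sum_{k=1}^{n-1} c_k\chi^{n-k}\wedge\theta^k+f\chi^n,$$
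with $X$ projective, $\chi$ and $\alpha$ Kähler, constants $c_k\ge0$, and $f$ at most slightly negative with nonnegative mean. This is (1.1) for $\Phi=1-\sum\frac{k!}{n!}c_k\chi^{n-k}-\frac1{n!}f\chi^n$. They proved that solvability, the cone condition, and the inequalities $I_V(\alpha)>0$ for $V\ne X$ are equivalent. Related criteria were obtained for the Kähler cone [DeP], the $J$-equation [C, So], and the supercritical deformed Hermitian Yang–Mills equation [C, CLT].

The strongest known extensions go in two directions.

* **Coefficients with a sign.** Fang and Ma [FM1] treat compact Kähler $X$ and $\Phi=1-\Lambda_k-\dots-\Lambda_n$. They require $\Lambda_k>0$ everywhere, $\Lambda_j\ge0$ for $k<j<n$, and $\Lambda_n$ almost positive.
* **Spectral equations.** Here $\Phi_k=a_k\chi^k$ for $k<n$, with constants $a_k$ coming from a strictly right-Noetherian polynomial. The criterion is due to Chen–Nie–Xu [CNX] in projective cases and to Fu–Li–Zhang–Zhang [FLZZ1] in general. The existence theory is due to Lin [Lin] and Fang–Ma [FM2].

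Beyond these two classes, [FM2, §1.6] lists as open both the second-order estimate and the passage from numerical inequalities to the cone condition. For equations with leading term $\theta^n$, we settle the numerical problem, and we prove the estimate for an open dense set of coefficients.

### New results

**Definition.** At a given point, $\Phi$ is

* *convex* if $\Gamma$ is convex and $P_n=0$ on $\partial\Gamma$. By Lemma 2.2, this just says that the component of $\{P_n>0\}$ containing the large multiples of $\omega$ is convex;
* *elliptic* if it is convex and $P_{n-1}>0$ on $\partial\Gamma$;
* *regular* if, for every subspace $W$ of dimension $2\le p\le n$, the form $\Phi|_W$ is elliptic and $\partial\Gamma(\Phi|_W)$ has positive curvature. The latter means that, on $W$,
$$A\in\partial\Gamma(\Phi|_W),\quad H\ne0,\quad P_{p-1}(A)\wedge H=0\quad\Longrightarrow\quad P_{p-2}(A)\wedge H^2<0 .$$

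When no point is specified, the condition is required at every point. Every ideal Gårding operator $P_n$ in the sense of [FM2] has $\Phi$ convex.

**Theorem A.** *Let $\Phi$ be closed and convex, and elliptic on some nonempty open subset of $X$. Suppose $I_X(\alpha)=0$. Consider the conditions:*

1. *Equation (1.1) has a smooth solution satisfying the cone condition.*
2. *The class $\alpha$ contains a smooth form satisfying the cone condition.*
3. *For all $t\ge0$, we have $I_X(\alpha+t\omega)\ge0$, and $I_V(\alpha+t\omega)>0$ for every subvariety $V\neq X$.*

*Then:*

* (a) *Conditions (2) and (3) are equivalent.*
* (b) *They imply that (1.1) has a Bedford–Taylor solution with bounded potential which is a weak limit of forms in $\Gamma$.*
* (c) *If $\Phi$ is regular, then (1), (2), (3) are equivalent and the solution in (1) is unique.*
* (d) *Regularity is a $C^0$-open condition on $(\Phi_1,\dots,\Phi_n)$. It is dense among closed convex forms: if $\Phi$ is convex, then $\Phi\wedge(1-\chi)$ is regular for every Kähler form $\chi$.*

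*If $X$ is projective, or if $\alpha$ is Kähler and all $\Phi_k\le0$ $(k\ge1)$, then (3) may be replaced by*

(3′) *$I_V(\alpha)>0$ for every subvariety $V\ne X$.*

**Corollary B.**

(i) *Let $\Phi=1-\sum\Lambda_k$ with closed forms $\Lambda_k\ge0$, let $\alpha$ be Kähler, and let $I_X(\alpha)=0$. If some $\Lambda_k$ is positive at one point, then (2) and (3′) are equivalent and give a bounded solution. If at each point $\Lambda_1>0$ or $\Lambda_2>0$, they are also equivalent to (1).*

(ii) *For each compact $J\subset(0,\pi)$ there is $\varepsilon=\varepsilon(n,J)>0$ with the following property. Let $\chi$ be Kähler and $\vartheta\in J$. Let $\Psi=1+\Psi_1+\dots+\Psi_n$, with closed complex $(k,k)$-forms $\Psi_k$ and $|\Psi-1|_\chi<\varepsilon$. Then $\Phi=\operatorname{Im}(e^{i\vartheta}e^{-i\chi}\wedge\Psi)/\sin\vartheta$ is regular. Hence Theorem A(c) applies to*
$$\operatorname{Im}\big(e^{i\vartheta}[e^{\theta-i\chi}\wedge\Psi]_n\big)=0 .$$

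Part (i) allows the form $\chi$ in the Datar–Pingali equation to degenerate. The equations in (ii) are rank-one $Z$-critical equations, for which [DMS] gives a criterion on surfaces. Any fixed $\Psi$, such as a Chern–Weil form of $\sqrt{\mathrm{Td}(X)}$, is allowed once $\chi$ is replaced by $k\chi$ with $k\ge k_0$. The threshold $k_0$ does not depend on $\alpha$.

The next theorem sharpens the criterion even for the original equation. Call $\alpha$ *$q$-nef* if $\alpha+t\omega$ contains a smooth form in $\Gamma_q$ for every $t>0$.

**Theorem C.** *Let $\Phi$ be closed and $I_X(\alpha)\ge0$. Suppose that $\Phi$ is regular, or that*
$$\alpha\text{ is Kähler},\qquad\Phi=1-\Lambda_k-\dots-\Lambda_n,\qquad\Lambda_j\ge0,\quad\Lambda_k>0.\tag{$*$}$$
*If $\alpha$ is $(n-1)$-nef, there are finitely many proper subvarieties $V_i$ such that:*

* (a) *every subvariety $V\ne X$ with $I_V(\alpha)=0$ is one of the $V_i$;*
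* (b) *for every closed convex $\Phi'$ that is $C^0$-close to $\Phi$ and every $\alpha'$ close to $\alpha$, the pair $(\Phi',\alpha')$ satisfies (2) if and only if $\int_{V_i}\Phi'\wedge e^{\alpha'}>0$ for all $i$.*

*In case $(*)$, with no nefness assumption, (2) holds as soon as $I_V(\alpha)>0$ for all proper subvarieties invariant under $\operatorname{Aut}_0(X)$.*

The last assertion removes projectivity, uniform positivity and $G$-compatibility from the equivariant criterion [DaP, Theorem 1.3]. (One may replace $f$ by its mean, since (2) and (3′) do not involve $f$.) For the $J$-equation, (a) is due to Liu [Liu]; see also [SS]. Spectral cases of (a) follow from [FLZZ2, Theorem 1.1]. Finite test sets were obtained under additional positivity hypotheses in [KS].

We do not treat Hessian equations of degree less than $n$, and we make no new claim about smoothness when $\Phi$ is not regular.

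### Method

The proofs in [DeP, C, DaP, FM1] concentrate mass by solving an auxiliary equation, and [FLZZ1] combines mass concentration with the duality argument of Tosatti [T]. For general convex $\Phi$ no existence theorem is available to start from. We construct the required current by Perron's method instead (§3). This works for degenerate coefficients, so it applies directly on resolutions of subvarieties. The second-order estimate comes from compactifying $\partial\Gamma$ by $A\mapsto A^{-1}$ (§§5–6).

## 2. Linear algebra

Here $\Phi$ is a form on a complex vector space $E$ of dimension $n\ge1$. If $q>\dim E$, we set $\Gamma_q=\Gamma$. The letter $N$ denotes a semipositive $(1,1)$-form.

We use two facts from [D, III.1]. The product of a form $\ge0$ with a strongly positive form is $\ge0$. The form $\omega^j$ lies in the interior of the strongly positive cone.

The identity
$$P_p(A+N)=\sum_jP_{p-j}(A)\wedge N^j/j!\tag{2.1}$$
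shows that the open set $\Gamma_q\subset\{A>-\Phi_1\}$ satisfies
$$\Gamma_q+N\subset\Gamma_q,\qquad\overline\Gamma_q=\{P_p\ge0\text{ for }p\le q\},\qquad\overline\Gamma_q+\varepsilon\omega\subset\Gamma_q\quad(\varepsilon>0).$$
It is connected and is the interior of its closure. Put
$$d_q(A)=\sup\{s:A-s\omega\in\Gamma_q\},$$
so that $\Gamma_q=\{d_q>0\}$ and $\partial\Gamma_q=\{d_q=0\}$.

If $W=\ker N$ has dimension $p$, then as $t\to\infty$,
$$t^{p-n}P_n(A+tN)\to P_p(A)\wedge N^{n-p}/(n-p)!,\tag{2.2}$$
and the limit has the sign of $P_p(A)|_W$. Consequently,
$$P_n(A+N)>0\ \text{ for all }N\ge0\quad\Longrightarrow\quad A\in\overline\Gamma.\tag{2.3}$$

**Lemma 2.1.**

(i) *Given $\varepsilon>0$, we have $\overline\Gamma_q(\Phi)+\varepsilon\omega\subset\Gamma_q(\Phi')$ whenever $\Phi,\Phi'$ lie in a fixed bounded set and are sufficiently close. Thus $d_q(A)$ is continuous in $\Phi$, uniformly in $A$.*

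(ii) *If $W=\ker N$ and $A|_W\in\Gamma_q(\Phi|_W)$, then $A+tN\in\Gamma_q$ for large $t$.*

*Proof.* (i) Write
$$\Phi'e^{A+\varepsilon\omega/2}=(\Phi e^A)\wedge(\Phi^{-1}\Phi'e^{\varepsilon\omega/2}).$$
The second factor is close to $e^{\varepsilon\omega/2}$, so its components are strongly positive. Hence $A\in\overline\Gamma_q(\Phi)$ implies $A+\varepsilon\omega/2\in\overline\Gamma_q(\Phi')$.

(ii) Split $E=W\oplus W'$ and pull back by $\mathrm{id}\oplus t^{-1/2}\mathrm{id}$. The form $\Phi e^{A+tN}$ then converges to $\mathrm{pr}_W^*\big((\Phi e^A)|_W\big)\wedge e^N$. On a $p$-plane $\Pi$ with $p\le q$, all terms of the limit are $\ge0$. The term containing $N^j$, where $p-j=\dim(\Pi\cap W)$, is positive. Since positivity is an open condition, the claim follows. ∎

**Lemma 2.2.** *The form $\Phi$ is convex if and only if the component $\mathcal C$ of $\{P_n>0\}$ containing the large multiples of $\omega$ is convex. In that case $\mathcal C=\Gamma$, and:*

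(i) *The pull-back of $\Phi$ by any linear map $W\to E$ with $\dim W\le n$ is convex. All $\Gamma_q$ are convex.*

(ii) *$P_n\le0$ on $\partial\Gamma_{n-1}$. If $\Phi$ is elliptic, then $\overline\Gamma\subset\Gamma_{n-1}$ and $P_n<0$ on $\partial\Gamma_{n-1}$.*

(iii) *For $N$ of rank one, $r_N=P_n/(P_{n-1}\wedge N)$ is concave on $\Gamma$. The Hessian of $\log P_n$ is negative definite on $\Gamma$.*

Compare (iii) with the quotient concavity in [FM3].

*Proof.* Always $\Gamma\subset\mathcal C$, with equality if $P_n=0$ on $\partial\Gamma$. Suppose $\mathcal C$ is convex. It contains a ray in each direction $N$, so $\mathcal C+N\subset\mathcal C$. Then $\mathcal C\subset\overline\Gamma$ by (2.3), and $\mathcal C=\Gamma$ because $\mathcal C$ is open.

(i) First let $W\subset E$ have dimension $p$. By Lemma 2.1(ii), $\Gamma(\Phi|_W)$ is the image of $\Gamma$ under restriction, so it is convex.

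Suppose $A|_W\in\partial\Gamma(\Phi|_W)$ and $P_p(A)|_W>0$. Then $P_p(A+s\omega)|_W>0$ for $s\in[-s_0,1]$, with some $s_0>0$. Take $N$ with kernel $W$. For large $t$, (2.2) gives $P_n>0$ on the segment $A+s\omega+tN$, whose endpoint at $s=1$ lies in $\Gamma$. Hence the whole segment lies in $\Gamma$. Restricting to $W$ at $s=0$ gives a contradiction. Thus $\Phi|_W$ is convex.

Convexity of $\Phi$ says that $d_n$ is concave and $P_n(A-d_n(A)\omega)=0$ for all $A$. By Lemma 2.1(i), this passes to limits in $\Phi$. Every linear map $W\to E$ is a limit of injective maps, which proves the first claim. Finally, $\Gamma_q$ is the intersection over $q$-planes $W$ of the convex sets $\{A:A|_W\in\Gamma(\Phi|_W)\}$.

(ii) If $A\in\partial\Gamma_{n-1}$ and $P_n(A)\ge0$, then $A\in\partial\Gamma$, so $P_n(A)=0$. If $\Phi$ is elliptic, (i) applied to hyperplanes gives $\partial\Gamma\subset\Gamma_{n-1}$, so no such $A$ exists.

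(iii) We have $P_n(A-sN)=P_n(A)-sP_{n-1}(A)\wedge N$. Hence $r_N(A)=\sup\{s:A-sN\in\Gamma\}$, which is concave.

Applying this along a flag beginning with a line $\mathbb Cv$ writes $P_n$ as a product of positive concave functions. One factor is $(A+\Phi_1)(v,\bar v)$. Given $H\ne0$, choose $v$ with $H(v,\bar v)\neq0$. The logarithm of that factor has negative second derivative in the direction $H$. ∎

## 3. Construction of a strict current

In this section $(Y,\omega)$ is a compact connected Kähler manifold of dimension $m\ge1$, and $\Phi$ is closed and convex on $Y$.

We use the regularised maximum $\max_\eta$ of [D, I.5.18]. It lies between $\max$ and $\max+\eta$, and it ignores entries below $\max-2\eta$. Its $dd^c$ dominates a convex combination of the $dd^c$ of the remaining entries.

A current $T$ is *weakly in $\Gamma_q$* if it is a weak limit of smooth, not necessarily closed, forms in $\Gamma_q$. Then $T\ge-\Phi_1$. Let $\rho_\delta$ be a standard radial mollifier. By Lemma 2.1(i) and convexity, for every $\varepsilon>0$ we have
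$$T*\rho_\delta+\varepsilon\omega\in\Gamma_q\tag{3.1}$$
on any compact subset of a chart, for small $\delta$.

A class is *$q$-big* if it contains a closed current $T$ such that $T-\varepsilon\omega$ is weakly in $\Gamma_q$ for some $\varepsilon>0$.

**Proposition 3.1.** *A $q$-nef class $\alpha$ is $q$-big in each of the following cases:*

* (a) *$q=m$ and $I_Y(\alpha)>0$;*
* (b) *$q=m-1\ge1$, $I_Y(\alpha)\ge0$, and $\Phi$ is elliptic on a nonempty open set.*

*Proof.* Write $d(x,A)$ for $d_q(A)$ at $x$. Fix $C_0$ such that $A^\sharp:=A+C_0\omega\ge\omega$ whenever $d(x,A)\ge-1$.

**Step 1: a pointwise inequality.** In case (a), put $R=P_m$. In case (b), choose a nonzero smooth function $0\le g\le1$ supported in the elliptic open set, and put
$$R(A)=P_m(A)+cg\,\big(\omega^m-M^{-1}A^\sharp\wedge\omega^{m-1}\big).$$
Here $M$ is so large that
$$M^{-1}\int_Y(\alpha+(C_0+1)\omega)\wedge\omega^{m-1}\le\tfrac12\int_Yg\,\omega^m .$$
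By Lemma 2.2(ii), $P_m\le0$ on $\{d=0\}$. The inequality is strict on the compact subset where $x\in\operatorname{supp}g$ and $A^\sharp\wedge\omega^{m-1}\le M\omega^m$. We can therefore fix $c>0$ so that $R\le0$ on $\{d=0\}$.

In both cases, the mean value theorem along $A-s\omega$ gives
$$R(A)\le C\,|d(x,A)|\,(A^\sharp)^m\qquad\text{if }|d(x,A)|\le1,\tag{3.2}$$
because $A^\sharp\ge\omega$ makes $\det A^\sharp$ dominate all minors of $A$.

Let $T\in\alpha+t\omega$ have bounded potential and satisfy $T\ge-\Phi_1$. For small $t>0$, its Bedford–Taylor products satisfy
$$\int_YR(T)\ge c_0>0,\qquad\int_Y(T^\sharp)^m\le C,\tag{3.3}$$
with constants independent of $t$ and $T$. This uses the closedness of $\Phi$.

**Step 2: a Perron family.** Fix a smooth $\theta\in\alpha$, put $\theta_t=\theta+t\omega$, and let
$$\mathcal S_t=\{\varphi\in C^\infty(Y):\ \theta_t+dd^c\varphi-e^{t\varphi}\omega\in\Gamma_q\},\qquad s_t=\sup_{\varphi\in\mathcal S_t}\sup_Ye^{t\varphi}.$$
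The family is nonempty by nefness, since we may subtract a large constant from a potential. We claim that $s_t$ is bounded away from zero as $t\to0$. Fix $t$. We may assume $s:=s_t\le1/2$.

By convexity and openness of $\Gamma_q$, the regularised maximum of two members of $\mathcal S_t$ belongs to $\mathcal S_t$ if $\eta$ is small. Hence $u=\sup\mathcal S_t$ is the limit of an increasing sequence $\varphi_j\in\mathcal S_t$. It is bounded and lower semicontinuous, and it agrees almost everywhere with a quasi-plurisubharmonic function $u^*$. Moreover,
$$\psi\text{ smooth},\ \psi\le u\text{ near }x,\ \psi(x)=u(x)\quad\Longrightarrow\quad\theta_t+dd^c\psi-s\omega\notin\Gamma_q\text{ at }x.\tag{3.4}$$

To see this, suppose otherwise and take coordinates centred at $x$. Since $e^{t\psi(x)}\le s$, the function $\psi'=\psi-\gamma|z|^2+\gamma r^2/2$ satisfies the condition defining $\mathcal S_t$ on $\{|z|\le r\}$, for small $\gamma,r>0$. On $\{|z|=r\}$ we have $\psi'<u$, hence $\psi'<\varphi_j$ for some $j$. For small $\eta$, the function $\max_\eta(\psi',\varphi_j)$, extended by $\varphi_j$, belongs to $\mathcal S_t$. It exceeds $u$ at $x$, a contradiction.

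**Step 3: an inequality of measures.** We show that $T=\theta_t+dd^cu^*$ satisfies
$$R(T)\le2Cs\,(T^\sharp)^m.\tag{3.5}$$
The use of envelopes of inf-convolutions is inspired by [GLZ].

By Lemma 2.1(i), every point is the centre of a coordinate ball, rescaled to $\{|z|\le3\}$, in which
$$\overline\Gamma_q(x)+\tfrac s2\,\omega(x')\subset\Gamma_q(y),\qquad\omega(x)\le\tfrac32\,\omega(y)$$
for all $x,x',y$. Put $K=\overline\Gamma_q(0)-s\omega(0)$. For $x,y$ in the ball it follows that
$$\Gamma_q(x)\subset K,\qquad A\in K\Rightarrow d(x,A)\ge-2s,\qquad A-s\omega(y)\notin\Gamma_q(y)\Rightarrow d(x,A)\le2s.\tag{3.6}$$

Write $\theta_t=dd^cg_0$ on the ball. Choose $Q=a|z|^2+b$ with $dd^cQ\in K$, with $Q<g_0+\varphi_1$ on $\{|z|\le1\}$, and with $Q>g_0+u+1$ on $\{2\le|z|\le3\}$. Extend
$$v=\max(g_0+u-Q,0),\qquad v_j=\max(g_0+\varphi_j-Q,0)$$
by zero to $\mathbb C^m$. The family
$$\mathcal H=\{h\in C^\infty(\mathbb C^m):dd^c(h+Q)\in K\}$$
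is convex. It is stable under translations, addition of constants and regularised maxima. Each $v_j$ is uniformly continuous and is a uniform limit of members of $\mathcal H$. Define
$$f_k(z)=\inf_y\big(v(y)+k|z-y|^2\big),\qquad w_k=\sup\{h\in\mathcal H:h\le f_k\}.$$
Then $0\le w_k\le v$. For fixed $j$ and $\varepsilon>0$, we have $f_k\ge v_j-\varepsilon$ when $k$ is large. Therefore $w_k\uparrow v$.

If $h_1,h_2$ are competitors for $w_k$, so is $\frac12\big(h_1(\cdot+e)+h_2(\cdot-e)\big)-k|e|^2$, because $f_k-k|z|^2$ is concave. Hence $w_k-k|z|^2$ is concave, and in particular continuous. Using $\max_\eta-\eta$, we see that $w_k$ is a locally uniform limit of competitors. So $dd^cw_k$ is bounded below, while the real Hessian of $w_k$ is bounded above. Thus $w_k\in C^{1,1}_{\rm loc}$, and $dd^c(w_k+Q)\in K$ almost everywhere.

Let $z$, with $|z|<1/2$, be a point where $w_k$ is twice differentiable and $A=dd^c(w_k+Q)(z)\in K$. There are two cases.

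* Suppose $w_k(z)<f_k(z)$. If $A$ were interior to $K$, the construction used for (3.4), applied to the Taylor polynomial of $w_k$, would give a competitor exceeding $w_k(z)$. Hence $A\notin\Gamma_q(z)$, and $d(z,A)\le0$.
* Suppose $w_k(z)=f_k(z)=v(y)+k|z-y|^2$. For large $k$ we have $|y|<1$. For all $e$,
$$w_k(z+e)-k|z-y|^2\le v(y+e),$$
with equality at $e=0$. Apply (3.4) using the Taylor polynomial of the left side minus $\gamma|e|^2$, and let $\gamma\to0$. This gives $A-s\omega(y)\notin\Gamma_q(y)$.

In both cases $|d(z,A)|\le2s$, by (3.6). By (3.2), inequality (3.5) holds almost everywhere on $\{|z|<1/2\}$ with $dd^c(w_k+Q)$ in place of $T$. Since $w_k\in C^{1,1}$, it holds in the sense of measures. Bedford–Taylor products are continuous along bounded increasing sequences [BT], so (3.5) follows as $k\to\infty$.

**Step 4: the limit $t\to0$.** Integrating (3.5) and using (3.3) proves the claim. Thus there are $\varepsilon>0$ and, for all small $t$, functions $\varphi_t\in\mathcal S_t$ with $e^{t\sup\varphi_t}\ge\varepsilon$. The functions $\psi_t=\varphi_t-\sup\varphi_t$ satisfy
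$$\theta_t+dd^c\psi_t-\varepsilon e^{t\psi_t}\omega\in\Gamma_q .$$
They are $C\omega$-plurisubharmonic with supremum zero, so a subsequence converges in $L^1$ to some $\psi$. Also $0\le1-e^{t\psi_t}\le t|\psi_t|\to0$ in $L^1$. Hence $\theta+dd^c\psi-\varepsilon\omega$ is weakly in $\Gamma_q$. ∎

## 4. The numerical criterion

The gluing below adapts arguments of [DeP], [BK] and [C].

**Lemma 4.1.** *In the setting of §3, let $\alpha=[\theta]$ be $q$-big and let $S\subsetneq Y$ be analytic. There are $\varepsilon>0$ and an analytic set $Z_Y$, with $S\subset Z_Y\subsetneq Y$, having the following property.*

*For every $\psi\in C^\infty(Y)$ and every open $U\supset Z_Y$, there is $w\in C^\infty(Y)$, equal to $\psi$ near $S$, such that at each point*
$$\theta+dd^cw\ge\lambda(\theta+dd^c\psi)+(1-\lambda)A$$
*for some $\lambda\in[0,1]$ and $A\in\Gamma_q+\varepsilon\omega$. Outside $U$ one can take $\lambda=0$.*

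*Proof.* Choose $\varphi_0$ and $\varepsilon$ so that $\theta+dd^c\varphi_0-5\varepsilon\omega$ is weakly in $\Gamma_q$. Add to $\varphi_0$ a small multiple of a quasi-plurisubharmonic function with logarithmic poles along $S$ [DeP, Lemma 2.1]. The result $\varphi$, normalised by $\varphi\le0$, has Lelong numbers at least some $\kappa>0$ on $S$.

Take finitely many coordinate balls $B_i'\Subset B_i$, relatively compact in their charts, such that the $B_i'$ cover $Y$. Let $\varphi_{i,\delta}=\varphi*\rho_\delta$ in the $i$th chart. Let $\tau_i$ be $\eta$ times a cut-off function equal to $1$ on $B_i'$ and supported in $B_i$. If the added multiple and $\eta>0$ are small, (3.1) gives
$$\theta+dd^c(\varphi_{i,\delta}+\tau_i)\in\Gamma_q+\varepsilon\omega\quad\text{on }\overline B_i\tag{4.1}$$
for all small $\delta$.

Put $L=|\log\delta|$. We claim that on $\overline B_i\cap\overline B_j$,
$$\varphi_{j,\delta}\ge\varphi_{i,\delta}-C_1(1+|\varphi_{i,\delta}|)/L.\tag{4.2}$$
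Fix $x$ and work in the $i$th chart. Let $M(r)$ be the maximum of the plurisubharmonic function $\tilde\varphi=\varphi+C|z-x|^2$ on $\overline B(x,r)$. For a fixed large $R$, the value $\varphi_{j,\delta}(x)$ is an average of $\varphi$ over $B(x,(R-2)\delta)$ with density $O(\delta^{-2m})$. Since $M$ is convex in $\log r$ and $M(\delta)\ge\varphi_{i,\delta}(x)$,
$$M(R\delta)-M(\delta)\le\sigma:=C(1+|\varphi_{i,\delta}(x)|)/L .$$
The function $M(R\delta)-\tilde\varphi$ is nonnegative and superharmonic on $B(x,R\delta)$. It is at most $\sigma$ at some $y\in\overline B(x,\delta)$, so its mean over $B(y,(R-1)\delta)$ is at most $\sigma$. Therefore $\varphi_{j,\delta}(x)\ge M(R\delta)-C\sigma-C\delta^2$, which proves (4.2).

Choose $c>0$ with $3c\le\kappa$ and $8C_1c\le\eta$. Let $Z_Y$ be the set where the Lelong number of $\varphi$ is at least $c$. It contains $S$, and it is a proper analytic subset by Siu's theorem.

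The convolution of a plurisubharmonic function is convex in $\log\delta$. Its chord slopes from a fixed radius are continuous in $x$ and decrease to the Lelong number as $\delta\downarrow0$. By compactness, for small $\delta$,
$$\varphi_{i,\delta}\ge-cL-C\ \text{ on }\overline B_i\setminus U,\qquad\varphi_{i,\delta}\le-3cL+C\ \text{ on }\overline B_i\cap S.\tag{4.3}$$
Define
$$w(x)=2cL+\max\nolimits_{\eta/8}\big\{\psi(x)-2cL;\ \ \varphi_{i,\delta}(x)+\tau_i(x)\text{ for }B_i\ni x\big\}.$$

To check smoothness, let $x\in\partial B_i$. If $\varphi_{i,\delta}(x)\le-3cL$, the first entry exceeds the $i$th by a large amount. Otherwise choose $j$ with $x\in B_j'$. By (4.2), the $j$th entry exceeds the $i$th by at least $\eta/2$. Thus the $i$th entry is ignored near $\partial B_i$, and $w$ is smooth.

By (4.3), the first entry is ignored outside $U$, and it is the only relevant entry near $S$. The required inequality now follows from (4.1). ∎

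Return to $X$, with $\Phi$ closed and convex and $\alpha=[\theta]$. Call an analytic set $Z\subset X$ *$q$-good* if some smooth form in $\alpha$ lies in $\Gamma_q$ at every point of $Z$. Finite sets are $q$-good.

Let $V$ be a component of $Z$ of dimension $m\ge1$, and let $Z'$ be the union of the other components. Take a Kähler resolution $\pi:Y\to V$ that is an isomorphism over $V_{\rm reg}$. The form $\pi^*\Phi$ is closed, and it is convex by Lemma 2.2(i).

Suppose $\pi^*\alpha$ is $r$-big. Put $S_0=V_{\rm sing}\cup Z'$, apply Lemma 4.1 to $S=\pi^{-1}(S_0)$, and define the analytic set
$$Z^-=Z'\cup\pi(Z_Y)\subsetneq Z .$$

**Lemma 4.2.** *If $\min(q,m)\le r$ and $Z^-$ is $q$-good, then $Z$ is $q$-good. The same implication, with the same $Z^-$, holds for all closed data $(\Phi',\theta')$ that are $C^0$-close to $(\Phi,\theta)$ and have $\Phi'$ convex.*

*Proof.* Suppose $\theta+dd^c\psi\in\Gamma_q$ on an open set $U_0\supset Z^-$. Apply Lemma 4.1 to $\pi^*\psi$ and $\pi^{-1}(U_0)$. The function $w-\pi^*\psi$ descends to a compactly supported smooth function on $V\setminus S_0$. Extend it to $h\in C^\infty(X)$ vanishing near $S_0$.

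The form $\theta_1=\theta+dd^c(\psi+h)$ lies in $\Gamma_q$ near $S_0$. For $x\in V\setminus S_0$, its restriction to $T_xV$ lies in $\Gamma_q(\Phi|_{T_xV})$, by convexity.

Let $\varrho=\sum_{j,k}\beta_j|g_{jk}|^2$, where $(\beta_j)$ is a partition of unity and the $g_{jk}$ are local generators of the ideal of $Z$. At points of $Z$ we have $dd^c\varrho\ge0$, and at $x\in V\setminus S_0$ its kernel is $T_xV$. By Lemma 2.1(ii) and compactness, $\theta_1+t\,dd^c\varrho\in\Gamma_q$ on $Z$ for large $t$.

For nearby data, the margin $\varepsilon$ in Lemma 4.1 and Lemma 2.1(i) give $A+\pi^*(\theta'-\theta)\in\Gamma_r(\pi^*\Phi')$. The same proof then applies. ∎

**Proposition 4.3.** *Let $\Phi$ be closed and convex, and let $Z\subseteq X$ be analytic. If $I_V(\alpha+t\omega)>0$ for all subvarieties $V\subseteq Z$ and all $t\ge0$, then $Z$ is $n$-good.*

*Proof.* The set of $t$ for which $Z$ is $n$-good for $\alpha+t\omega$ is open and contains all large $t$. If the proposition fails, there is a largest $t_0\ge0$ outside this set. Replace $\alpha$ by $\alpha+t_0\omega$.

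By the descending chain condition, we may replace $Z$ by a minimal analytic subset that is not $n$-good. It has a component $V$ of dimension $m\ge1$. Take $\pi:Y\to V$ as above and a Kähler form $\omega_Y>\pi^*\omega$.

For $t>0$, choose $\theta_t\in\alpha+t\omega$ lying in $\Gamma$ along $V$. Then $\pi^*\theta_t\in\overline\Gamma(\pi^*\Phi)$, so $\pi^*\theta_t+t(\omega_Y-\pi^*\omega)\in\Gamma(\pi^*\Phi)$. Thus $\pi^*\alpha$ is $m$-nef, and it is $m$-big by Proposition 3.1(a). By minimality $Z^-$ is $n$-good, so Lemma 4.2 gives a contradiction. ∎

For $Z=X$, this extends the Demailly–Păun theorem to every closed convex $\Phi$, with no ellipticity assumption.

**Proof of Theorem A(a).** We only use $I_X(\alpha)\ge0$. The implication (2)⇒(3) follows from (2.1).

Suppose (3) holds and (2) fails. Let $t_0\ge0$ be the largest $t$ for which $\alpha+t\omega$ fails (2). The class $\alpha+t_0\omega$ is $(n-1)$-nef, hence $(n-1)$-big by Proposition 3.1(b). Apply Lemma 4.2 to this class with $Z=V=X$. The proper subset $Z^-$ is $n$-good by Proposition 4.3. So $X$ is $(n-1)$-good, a contradiction.

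It remains to justify (3′). Condition (2) does not depend on $\omega$, so we may choose $\omega$ freely. If $X$ is projective, take $\omega$ in a very ample class. The coefficients of $t\mapsto I_V(\alpha+t\omega)$ are then positive multiples of integrals of $\Phi e^\alpha$ over linear sections of $V$, so (3′) implies (3). If $\alpha$ is Kähler and all $\Phi_k\le0$, take $\omega\in\alpha$ and use that
$$s\mapsto s^{-\dim V}I_V(s\alpha)\ \text{ is nondecreasing for }s>0.\tag{4.4}$$
∎

The ellipticity hypothesis cannot simply be dropped. On a complex $2$-torus without curves, take constant rank-one forms $\chi,\chi'\ge0$ with $\chi\wedge\chi'>0$. Then $\Phi=1-\chi$ is convex and $\alpha=[\chi+\chi']$ satisfies (3) with $I_X(\alpha)=0$. Condition (2) fails because $[\chi']$ is not Kähler.

## 5. Regular forms

This section is pointwise and proves Theorem A(d). Primes denote objects attached to $\Phi'$.

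**Lemma 5.1.** *Let $\Phi$ be convex, and suppose $P_n'=(1-G)P_n$ on $\Gamma(\Phi)$, where $D^2G$ is positive definite and $G\to\infty$ at each point of $\partial\Gamma(\Phi)$. Then $\Phi'$ is elliptic and $\partial\Gamma(\Phi')$ has positive curvature.*

*Proof.* The convex set $\{G<1\}$ has closure inside $\Gamma(\Phi)$. It is the component of $\{P_n'>0\}$ containing the large multiples of $\omega$. By Lemma 2.2, $\Phi'$ is convex and this set is $\Gamma(\Phi')$.

Let $G(A)=1$ and $N\ne0$. Along the ray $A+tN$, the function $G$ is strictly convex and at most $1$, so $DG(N)<0$. At $A$ we have $DP_n'=-P_n\,DG$, and $D^2P_n'=-P_n\,D^2G$ on $\ker DG$. These are the two required conditions. ∎

**Lemma 5.2.**

(i) *If $\Phi$ is convex and $\chi>0$, then $\Phi\wedge(1-\chi)$ is regular.*

(ii) *If $\Phi$ is regular and $\mu\ge0$ is an $(n,n)$-form, then $\Phi-\mu$ is regular.*

The deformation in (i) is analogous to Nuij's deformation of hyperbolic polynomials [N].

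*Proof.* (i) Restrictions of $\Phi$ are convex, so it suffices to apply Lemma 5.1 to $G=P_{n-1}\wedge\chi/P_n$.

For each decomposition $\chi=\sum N_i$ into rank-one forms, $G=\sum1/r_{N_i}$. Thus $G$ is convex by Lemma 2.2(iii), and $D^2G(H,H)=0$ forces $Dr_{N_i}(H)=0$ for all $i$. Every rank-one $N$ occurs, up to scale, in some decomposition. Since $1/r_N=D\log P_n(N)$, we obtain $D^2\log P_n(H,\cdot)=0$, so $H=0$.

Let $d=\sup\{s:A-s\chi\in\Gamma\}$. The function $s\mapsto P_n(A-s\chi)$ is convex on $[0,d]$ and vanishes at $d$. Hence $G(A)\ge1/d$, which tends to infinity at $\partial\Gamma$.

(ii) Restrictions to proper subspaces are unchanged. If $\mu>0$, apply Lemma 5.1 with $G=\mu/P_n$, using Lemma 2.2(iii). ∎

We now compactify $\partial\Gamma$. Replacing $(\Phi,A)$ by $(\Phi e^{-a\omega},A+a\omega)$, assume $\Phi_1\le-2\omega$. Identify $(1,1)$-forms with Hermitian matrices so that $\omega=I$. Then
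$$F(B)=-n!\,P_n(A)/A^n,\qquad B=A^{-1},$$
is $-1$ plus a linear combination of minors of $B$. Here and in (5.1), powers in denominators are wedge powers. In particular, $F$ is affine in rank-one directions.

If $B\ge0$ has range $W$ of dimension $p$, let $A_W$ be its inverse on $W$. By (2.2),
$$F(B)=-p!\,P_p(A_W)/A_W^p .\tag{5.1}$$

Let $\Sigma$ be the closure of $\{A^{-1}:A\in\partial\Gamma\}$. It is compact. If $\Phi$ is convex and $B\in\Sigma$, then $F(B)=0$, so $W\ne0$. Moreover,
$$A_W\in\partial\Gamma(\Phi|_W).\tag{5.2}$$
Indeed, suppose $A_j^{-1}\to B$ with $A_j\in\partial\Gamma$. Restrict $A_j$ to the span of the eigenvectors of its $p$ smallest eigenvalues and pass to the limit. This gives $A_W\in\overline\Gamma(\Phi|_W)$, and $P_p(A_W)=0$ by (5.1).

**Lemma 5.3.** *If $\Phi$ is regular, there is $M>0$ such that, at every $B\in\Sigma$, for all $N\ge0$ and all Hermitian $\xi$,*
$$DF(N)\ge M^{-1}\operatorname{tr}N,$$
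$$\mathcal Q_M(\xi):=D^2F(\xi,\xi)+2DF\big(\xi(B+M^{-1}I)^{-1}\xi\big)+M\,DF(\xi)^2\ \ge\ M^{-1}|\xi|^2 .$$

*Proof.* We first show that $DF(vv^*)>0$ for $v\ne0$. For $v\in W$, this follows from (5.1), (5.2) and $P_{p-1}(A_W)>0$.

Let $v\notin W$. Put $W'=W+\mathbb Cv$, and let $A'$ be the inverse of $B+vv^*$ on $W'$. Then $A'|_W=A_W$ and $DF(vv^*)=F(B+vv^*)$. By (5.1), we must show that $P_{p+1}(A')<0$.

Suppose not, and let $N$ be a rank-one form on $W'$ with kernel $W$. Since $P_p(A_W+\varepsilon\omega)\ge\varepsilon P_{p-1}(A_W)\wedge\omega$, there are $c,C>0$ with
$$P_{p+1}(A'+\varepsilon\omega+tN)\ge\varepsilon(ct-C)\,\omega^{p+1}\qquad(0<\varepsilon\le1,\ t\ge0).$$
By Lemma 2.1(ii), $A'+\varepsilon\omega+tN\in\Gamma(\Phi|_{W'})$ for large $t$. By the inequality, it stays in this set for all $t\ge t_1:=2C/c$. Letting $\varepsilon\to0$ gives $A'+t_1N\in\overline\Gamma(\Phi|_{W'})$. Since $P_p(A'+t_1N)$ vanishes on $W$, this contradicts the ellipticity of $\Phi|_{W'}$. The first inequality now follows by compactness.

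Consequently $\mathcal Q_M$ increases with $M$. By compactness again, it suffices to show that $\lim_{M\to\infty}\mathcal Q_M(\xi)>0$ for each $B\in\Sigma$ and $\xi\ne0$.

The limit is $+\infty$ unless $DF(\xi)=0$ and $\xi$ vanishes on $\ker B$. In that remaining case $p\ge2$. With $H=A_W\xi A_W$, the limit equals
$$\frac{d^2}{d\tau^2}\Big|_{\tau=0}F\big((A_W+\tau H)^{-1}\big).$$
By (5.1), this is a positive multiple of $-P_{p-2}(A_W)\wedge H^2$. It is positive by regularity. ∎

**Lemma 5.4.** *Regularity is an open condition. The set $\Sigma$ is upper semicontinuous in $\Phi$, and $M$ can be chosen locally uniformly.*

*Proof.* After enlarging $M$, the inequalities of Lemma 5.3 hold for all $\Phi'$ near $\Phi$ and all $B\ge0$ near $\Sigma$. In particular they hold at $B=A^{-1}$ for $A$ in a strip $\mathcal T=\{|d_n|\le\varepsilon\}$. By Lemma 2.1(i), we may assume $|d_n'-d_n|<\varepsilon$, so that $\partial\Gamma(\Phi')$ lies in the interior of $\mathcal T$. Since $\varepsilon$ can be taken arbitrarily small, this proves the last two assertions.

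Suppose $A\in\partial\Gamma(\Phi')$ and $P_n'(A)>0$. For small $s>0$, the point $A_1=A-s\omega$ lies in $\mathcal T$ and has $P_n'(A_1)>0$. The function $F'((A_1+\tau N)^{-1})$ is nonincreasing while the ray remains in $\mathcal T$. After that, the ray lies in $\Gamma(\Phi')$. So $P_n'>0$ on all these rays, and (2.3) gives $A_1\in\overline\Gamma(\Phi')$. Then $A\in\Gamma(\Phi')$, a contradiction.

Thus $P_n'=0$ on $\partial\Gamma(\Phi')$. The first inequality of Lemma 5.3 shows that $P'_{n-1}>0$ there, so this boundary is a smooth entire graph in the direction $\omega$. For a tangent vector $H\ne0$ at $A$, put $\xi=BHB$. Then
$$\frac{d^2}{d\tau^2}\Big|_{\tau=0}F'\big((A+\tau H)^{-1}\big)=D^2F'(\xi,\xi)+2DF'(\xi A\xi)\ge\mathcal Q'_M(\xi)>0 .$$
The graph therefore has positive definite Hessian, and $\Gamma(\Phi')$ is convex. Apply the same argument to each $\Phi|_W$ and use compactness of the Grassmannians. ∎

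Lemmas 5.2(i) and 5.4 prove Theorem A(d).

## 6. Solving the equation

### Proof of Theorem A(c)

Clearly (1) implies (2). By Lemma 2.2(ii), the solutions in (1) are exactly the forms in $\alpha$ with values in $\partial\Gamma$.

The segment $\theta_s$ between two solutions lies in $\overline\Gamma\subset\Gamma_{n-1}$. Their relative potential $v$ satisfies $\big(\int_0^1P_{n-1}(\theta_s)\,ds\big)\wedge dd^cv=0$. It is constant by the maximum principle, which proves uniqueness.

Now let $\theta_0\in\alpha$ satisfy the cone condition, and normalise $\Phi_1\le-2\omega$ as in §5. Put $\theta_t=\theta_0+t\omega$. Choose $t_1$ with $\theta_{t_1}\in\Gamma$, and set
$$\mu=P_n(\theta_{t_1}),\qquad c_t=I_X(\alpha+t\omega)\Big/\int_X\mu\ \ge0 .$$
Much as in [FM2], consider the path
$$P_n(\theta)=c_t\mu,\qquad\theta=\theta_t+dd^cu\in\Gamma_{n-1},\qquad\sup_X u=0,\qquad0\le t\le t_1 .$$
The forms $\Phi-c_t\mu$ are regular by Lemma 5.2(ii). Below, $F$ and $\Sigma$ refer to these forms. By Lemma 5.4, one $M$ works for all $x$ and $t$.

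At $t=t_1$ the function $u=0$ is a solution. The linearisation $v\mapsto P_{n-1}(\theta)\wedge dd^cv$ is elliptic, and it is self-adjoint because $P_{n-1}(\theta)$ is closed. It maps functions modulo constants isomorphically onto top-degree forms of integral zero. So the set of solvable $t$ is open. Closedness follows from the estimates below.

**The $C^0$ estimate.** We follow the argument of Błocki and Székelyhidi [Sz]. Since $\theta>-\Phi_1$, the function $u$ is bounded in $L^1$. In a unit coordinate ball centred at a minimum of $u$, put $v=u+\varepsilon|z|^2$. Here $\varepsilon$ is fixed so that $\theta'=\theta_t-\varepsilon\,dd^c|z|^2$ stays in a compact subset of $\Gamma_{n-1}$.

Let $\mathcal P$ be the set where $v$ has a supporting hyperplane of slope less than $\varepsilon/2$. The Alexandrov estimate [Sz, Proposition 11] states that
$$\int_{\mathcal P}\det D^2v\ge c\,\varepsilon^{2n}.$$
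On $\mathcal P$ we have $D^2v\ge0$, and (2.1) gives $P_n(\theta')+P_{n-1}(\theta')\wedge dd^cv\le c_t\mu$. Hence $D^2v$ is bounded on $\mathcal P$, and the volume of $\mathcal P$ is bounded below. Since $u\le\inf u+\varepsilon$ on $\mathcal P$, the $L^1$ bound gives $\inf u\ge-C$.

**The second-order estimate.** Let $A$ be the matrix of $\theta$ in a unitary frame. Put
$$B=A^{-1},\qquad\hat A=A+MI,\qquad\sigma=\operatorname{tr}\hat A,\qquad\mathcal L(H)=DF(BHB).$$
The functional $\mathcal L$ is positive and uniformly bounded.

Differentiate $F(x,B)=0$ along a unit-speed geodesic in a parallel frame. Write $H=\dot A$ and $\xi=BHB$, so that $\dot B=-\xi$ and $\ddot B=-B\ddot AB+2\xi A\xi$. Since $B$ is bounded, so are the derivatives of $F$. The first derivative of the equation gives $|DF(\xi)|\le C$. The second gives
$$\mathcal L(\ddot A)\ge D^2F(\xi,\xi)+2DF(\xi A\xi)-C|\xi|-C .$$
Now use the identity $A=(B+M^{-1}I)^{-1}+A\hat A^{-1}A$ and Lemma 5.3:
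$$\mathcal L(\ddot A)\ge2\mathcal L(H\hat A^{-1}H)+M^{-1}|\xi|^2-C|\xi|-C\ge2\mathcal L(H\hat A^{-1}H)-C .$$

Sum this over the real directions of a unitary frame in which $\hat A$ is diagonal, with eigenvalues $\hat\lambda_k$. Since $\theta$ is closed, commuting derivatives gives
$$\mathcal L(dd^c\sigma)\ge\sum_k\mathcal L\big(\nabla_kA\;\hat A^{-1}(\nabla_kA)^*+(\nabla_kA)^*\hat A^{-1}\nabla_kA\big)-C\sigma .$$
Keep only the $k$th column of $\nabla_kA$ in the first term, and use $\nabla_kA_{i\bar k}=\nabla_iA_{k\bar k}$. As in Yau's estimate, the Cauchy–Schwarz inequality yields
$$\mathcal L(dd^c\sigma)\ge\sum_k\frac{|\nabla^{1,0}A_{k\bar k}|^2_{\mathcal L}}{\hat\lambda_k}-C\sigma\ge\frac{|\partial\sigma|^2_{\mathcal L}}\sigma-C\sigma .$$
Therefore
$$\mathcal L(dd^c\log\sigma)\ge-C.\tag{6.1}$$

Next, $-\mathcal L(dd^cu)=DF(B\theta_tB-B)$. The right side is continuous on the compact set of triples $(t,x,B)$ with $B\in\Sigma$. If $B$ is singular with range $W$, then by (5.1) it is a positive multiple of
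$$P_{p-1}(A_W)\wedge(\theta_t|_W-A_W).$$
This is positive, because $A_W$ is a boundary point of the convex set $\Gamma(\Phi|_W)$ and $\theta_t|_W$ is an interior point. Hence there are $c,C_2>0$ such that $-\mathcal L(dd^cu)\ge c$ wherever $\sigma\ge C_2$.

By (6.1), for a large constant $b$ we have $\sigma\le C_2$ at a maximum of $\log\sigma-bu$. Together with the $C^0$ estimate, this bounds $\theta$.

**Higher estimates.** Write the equation as $d_n(x,\theta)=0$, with $d_n$ taken for $\Phi-c_t\mu$. The function $d_n$ is concave in $A$. By the implicit function theorem it is smooth in $(t,x,A)$, with positive definite derivative in $A$. It is therefore uniformly elliptic on bounded sets. The Evans–Krylov estimate for concave equations with bounded complex Hessian [TWWY, Theorem 1.2] gives a $C^{2,\gamma}$ bound. Schauder theory then bounds all derivatives. Thus the path reaches $t=0$, where $c_0=0$. ∎

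### Proof of Theorem A(b)

Let $\theta_0\in\alpha$ satisfy the cone condition. Define
$$\Phi^\varepsilon=\Phi\wedge(1-\varepsilon\omega)-a_\varepsilon\omega^n,$$
with $a_\varepsilon$ chosen so that $\int_X\Phi^\varepsilon e^{\alpha+2\varepsilon\omega}=0$. Then
$$a_\varepsilon\int_X\omega^n=\varepsilon\int_XP_{n-1}(\theta_0)\wedge\omega+O(\varepsilon^2).$$
For small $\varepsilon>0$ we have $a_\varepsilon>0$, so $\Phi^\varepsilon$ is regular by Lemma 5.2. The form $\theta_0+2\varepsilon\omega$ satisfies its cone condition with a uniform margin.

Part (c) gives smooth solutions $\theta_0+2\varepsilon\omega+dd^cu_\varepsilon$. The $C^0$ estimate did not use regularity, so the $u_\varepsilon$ are uniformly bounded. A subsequence converges in $L^1$ to a bounded quasi-plurisubharmonic function $u$. By Lemma 2.1(i), $T=\theta_0+dd^cu$ is weakly in $\Gamma(\Phi)$.

By (3.1) and the continuity of Bedford–Taylor products along decreasing sequences, $P_n(T+\eta\omega)\ge0$ for every $\eta>0$. Thus $P_n(T)$ is a nonnegative measure. Its total mass is $I_X(\alpha)=0$, so $P_n(T)=0$. ∎

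## 7. Proof of Corollary B

(i) Work on a subspace of dimension $p$. For $A>0$, write $P_p(A)=(1-G(A))A^p/p!$. In an $A$-orthonormal basis in which $H$ is diagonal with entries $h_i$,
$$G(A+\tau H)=\sum_{I\ne\emptyset}\Lambda_I\prod_{i\in I}(1+\tau h_i)^{-1}.$$
Here $\Lambda_I\ge0$ is the coefficient of $\Lambda_{|I|}$ on the coordinate plane indexed by $I$. Hence
$$D^2G(H,H)=\sum_I\Lambda_I\Big(\big(\textstyle\sum_{i\in I}h_i\big)^2+\sum_{i\in I}h_i^2\Big)\ge0 .$$
The first formula also shows that $G$ does not increase under restriction to a subspace. Therefore $\Gamma=\{A>0:G(A)<1\}$, which is convex. At a singular $A\ge0$ we have $P_n(A)\le0$, so $P_n$ vanishes on all of $\partial\Gamma$. Thus $\Phi$ is convex.

Suppose $\Lambda_k>0$ at the point, with $k\le p$. Then $D^2G$ is positive definite. Also $G$ dominates a positive multiple of the $k$th elementary symmetric function of $A^{-1}$, so it tends to infinity at singular $A$. Lemma 5.1, applied to the convex form $1$, gives ellipticity and positive curvature on this subspace.

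Consequently $\Phi$ is elliptic wherever some $\Lambda_k>0$, and regular wherever $\Lambda_1>0$ or $\Lambda_2>0$. Now apply Theorem A.

(ii) By Lemma 5.4 and compactness of $J$, it suffices to treat $\Psi=1$. The computation goes back to Yuan [Y].

On a $p$-plane, let $\lambda_j$ be the eigenvalues of $A$ relative to $\chi$. Put $\vartheta_j=\operatorname{arccot}\lambda_j\in(0,\pi)$ and $\Theta=\sum\vartheta_j$. Then $P_p$ is a positive multiple of $\sin(\vartheta-\Theta)$. With $y_j=H_{j\bar j}/(1+\lambda_j^2)$, we have $D\Theta(H)=-\sum y_j$ and
$$D^2\Theta(H,H)=2\sum_j\lambda_jy_j^2+\sum_{j\ne k}\frac{(\lambda_j+\lambda_k)|H_{j\bar k}|^2}{(1+\lambda_j^2)(1+\lambda_k^2)} .$$

On $\{\Theta=\vartheta\}$ we have $\lambda_j+\lambda_k>0$ for $j\neq k$. We claim that $\sum\lambda_jy_j^2>0$ whenever $\sum y_j=0$ and $y\ne0$. This is clear if all $\lambda_j\ge0$. If $\lambda_p<0$, it follows from Cauchy–Schwarz and
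$$\sum_{j<p}\lambda_j^{-1}\le\tan\Big(\sum_{j<p}\vartheta_j\Big)<\tan(\pi-\vartheta_p)=|\lambda_p|^{-1}.$$

Thus $\{\Theta<\vartheta\}$ is the region above an entire graph with positive definite Hessian. By Lemma 2.2 it equals $\Gamma$ on this plane. The formulas for $D\Theta$ and $D^2\Theta$ then give regularity. ∎

## 8. Proof of Theorem C

Let $V$ be a subvariety of dimension $m\ge2$, possibly $X$, with Kähler resolution $\pi:Y\to V$. We claim that $\pi^*\alpha$ is $(m-1)$-big.

This class is $(m-1)$-nef, and $I_V(\alpha)\ge0$. If $\Phi$ is regular, or if $(*)$ holds with $m>k$, then $\pi^*\Phi$ is elliptic over $V_{\rm reg}$, and Proposition 3.1(b) applies. If $(*)$ holds with $m\le k$, then $\Gamma_{m-1}$ is the cone of positive forms, and Proposition 3.1(a) applies with $\Phi=1$. This proves the claim.

Starting from $Z_0=X$, choose a component $V_i$ of $Z_i$ of maximal dimension. If $\dim V_i\ge2$, put $Z_{i+1}=Z_i^-$, constructed as in §4 with $r=\dim V_i-1$. If $\dim V_i=1$, let $Z_{i+1}$ be the union of the other components. The chain reaches a finite set after finitely many steps. The required subvarieties are the $V_i$ with $i\ge1$.

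**Proof of (a).** Let $W\ne X$ be a subvariety not in this list, and let $p=\dim W$. Take the last $i$ with $W\subset Z_i$. Then $W\subsetneq V_i$, so $p\le r=\dim V_i-1$. The strict transform $\widetilde W$ is not contained in $Z_Y$. Choose an open set $U\supset Z_Y$ whose closure does not contain $\widetilde W$.

For $t>0$, choose $\psi$ with $\theta+t\omega+dd^c\psi\in\Gamma_{n-1}$ on $X$, and apply Lemma 4.1 to $\pi^*\psi$. The form $\pi^*(\theta+t\omega)+dd^cw$ lies in $\overline\Gamma_r$ everywhere, and in $\Gamma_r+\varepsilon\omega_Y$ outside $U$. By (2.1),
$$I_W(\alpha+t\omega)\ge\frac{\varepsilon^p}{p!}\int_{\widetilde W\setminus U}\omega_Y^p>0 .$$
The right side is independent of $t$, so $I_W(\alpha)>0$.

**Proof of (b).** Necessity is clear. For sufficiency, we show by induction on $q\le n-1$ that $X$ is $q$-good for $(\Phi',\alpha')$. The case $q=0$ is vacuous. For the step from $q-1$ to $q$, we show that each $Z_i$ is $q$-good, by descending induction on $i$.

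If $\dim Z_i>q$, this follows from Lemma 4.2.

If $\dim Z_i\le q$, we check the hypothesis of Proposition 4.3. Subvarieties of dimension less than $q$ satisfy it because $X$ is $(q-1)$-good. A $q$-dimensional subvariety $V\subset Z_i$ is a component of $Z_i$, so it is one of the $V_j$ with $j\ge1$. By (2.1) and $(q-1)$-goodness,
$$\int_V\Phi'e^{\alpha'+t\omega}\ge\int_V\Phi'e^{\alpha'}>0\qquad(t\ge0).$$
This completes the induction.

**Proof of the last assertion.** Assume $(*)$, take $\omega\in\alpha$, and suppose (2) fails. Let $s\ge1$ be the largest number such that $s\alpha$ fails (2). Then $s\alpha$ is $(n-1)$-nef, and $I_X(s\alpha)\ge0$ by (4.4).

Theorem A(a), which was proved under the assumption $I_X\ge0$, gives a proper subvariety $V$ with $I_V(s\alpha)=0$. By (a), there are only finitely many such subvarieties. The connected group $\operatorname{Aut}_0(X)$ acts trivially on cohomology, so it permutes them and hence preserves each one. Finally, (4.4) gives $I_V(\alpha)\le0$. ∎
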